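\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On weight and divisibility in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pillay's theorem that the generic type of the free group has infinite weight. All the forking required is detected by congruences in the abelianization, so neither Perin's theorem on elementary subgroups nor Whitehead's theorem is needed. The same argument yields Sklinos's refinement that the infinite weight is witnessed in $F_{\omega}$.
\end{abstract}

\section{Introduction and preliminaries}
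The nonabelian free groups share a complete first order theory $T_{fg}$ (\cite{Sela}, \cite{KM}), and this theory is stable \cite{Sela-stable}. It has a unique generic type $p_{0}$ over $\emptyset$. Pillay \cite[Theorem 2.3]{Pillay-weight} proved that $p_{0}$ has infinite weight, so that $T_{fg}$ is not strongly stable. Our purpose is to simplify the proof.

The difficulty is to certify that two given elements fork. Pillay does this in two steps. From Perin's theorem \cite{Perin} that elementary subgroups of $F_{n}$ are free factors, he deduces that every realization of $p_{0}$ in $F_{n}$ is primitive. He then uses Whitehead's theorem to see that certain words are not primitive. Sklinos \cite[Section 3]{Sklinos} gave a second proof, which produces an infinite witness inside $F_{\omega}$ and rests on the same two steps. A third proof, due to Br\"uck \cite{Bruck} and building on \cite{LPS}, goes through hyperbolic towers.

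We replace both steps by an observation which comes straight from the definition of dividing: if $b$ is primitive, and $g$ is congruent to $b$ modulo some $d\geq 2$ in the abelianization, then $g$ forks with $b$. It remains to make one primitive element congruent to many members of a basis, using a different modulus for each. The description of the realizations of $p_{0}$ in $F_{n}$ is neither used nor reproved. The only deep results we quote are those which the statement presupposes, namely that $T_{fg}$ is the theory of the nonabelian free groups and is stable.

Several ingredients are borrowed. The triangular shape of our words is Pillay's. The idea of adjusting the exponents so that forking comes from powers is due to Krupi\'nski and Pillay \cite[Proposition 2.1]{KP}, who proved that in a \emph{commutative} stable group of finite weight the $q$th powers have finite index for almost all primes $q$. That is the earlier argument closest to ours. In the free group, Pillay \cite[Proposition 2.8]{Pillay-forking} had used squares and cubes to obtain weight at least $2$. What we add is that the commutative idea suffices for the full theorem: the abelianization need not be definable, as each instance of forking involves only finitely many commutators.

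The rest of this section fixes the background, including a proof of the known fact that a basis is an independent set of generics. The proof of the theorem is in Section 2.

\subsection{Free groups}
Throughout, $F=F_{\omega}$ is the free group with basis $a_{1},a_{2},\ldots$, viewed in the language of groups, and $F_{n}$ is the subgroup generated by $a_{1},\ldots,a_{n}$. An element is \emph{primitive} if it belongs to some basis. By a \emph{move} we mean replacing one member $c$ of a basis by $uc^{\pm 1}v$, where $u$ and $v$ are words in the other members. A move can be undone by a substitution of the same form, so it turns a basis into a basis.

We write the abelianization $F^{\ab}$ additively, and $\bar g$ denotes the image of $g\in F$. Any basis of $F$ maps to a basis of the free abelian group $F^{\ab}$.

\begin{Theorem}[\cite{Sela}, \cite{KM}, \cite{Sela-stable}]\label{sela}
The chain $F_{2}\subseteq F_{3}\subseteq\cdots$ is elementary, and the common theory $T_{fg}$ of these groups is stable.
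\end{Theorem}

The union $F$ of the chain is therefore a model of $T_{fg}$, and $F_{n}\prec F$ for $n\geq 2$.

\subsection{Stability}
Our references are \cite[Chapter 1]{Pillay-book} and \cite[Chapter 5]{Poizat}. Forking and independence are always over $\emptyset$. If $g$ satisfies $\phi(x,b)$, and there is an indiscernible sequence $b=c_{1},c_{2},\ldots$ such that $\{\phi(x,c_{j}):j\geq 1\}$ is inconsistent, then by definition $\phi(x,b)$ \emph{divides} and $g$ forks with $b$. A set is \emph{independent} if each member is independent from the set of the others. In a stable theory this holds for a sequence as soon as each term is independent from the set of its predecessors.

\begin{Definition}
The \emph{weight} of $\tp(g)$ is the supremum of the cardinalities of the independent sets $B$ of tuples, in a saturated model, such that $g$ forks with every member of $B$.
\end{Definition}

This is the convention of \cite{Pillay-weight}, and is often called preweight. The usual weight also allows nonforking extensions and so is at least as large. Thus our results hold under either convention. A stable theory is \emph{strongly stable} if all types of finite tuples, over all sets of parameters, have finite weight.

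A definable subset of a stable group is \emph{generic} if the group is a finite union of left translates of it. A type is \emph{generic} if all its formulas define generic sets. We need two textbook facts.

\begin{Fact}\label{generic}
Let $G$ be a stable group.
\newline
(i) If $X\subseteq G$ is definable, then $X$ or $G\setminus X$ is generic.
\newline
(ii) If $\tp(g/A)$ is generic, then $g$ is independent from $A$.
\end{Fact}

The next lemma is from \cite[Lemma 2.6 and Corollary 2.7]{Pillay-forking}, where the argument is credited to Poizat.

\begin{Lemma}\label{basis}
There is a unique generic type $p_{0}$ of $T_{fg}$ over $\emptyset$, and every basis $c_{1},c_{2},\ldots$ of $F$ is an independent set of realizations of $p_{0}$.
\end{Lemma}
\begin{proof}
Let $n\geq 0$ and $C=\{c_{1},\ldots,c_{n}\}$. Suppose $X$ is $C$-definable and generic, say $F=h_{1}X\cup\cdots\cup h_{s}X$. Choose $m>n$ such that $c_{m}$ occurs in none of the $h_{j}$. For some $j$ we have $h_{j}^{-1}c_{m}\in X$. Replacing $c_{m}$ by $h_{j}^{-1}c_{m}$ is a move, so some automorphism of $F$ fixes $C$ pointwise and sends $h_{j}^{-1}c_{m}$ to $c_{n+1}$. Hence $c_{n+1}\in X$.

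By Fact \ref{generic}(i), it follows that a $C$-definable set is generic exactly when it contains $c_{n+1}$. So $\tp(c_{n+1}/C)$ is the unique generic type over $C$. The case $n=0$ gives $p_{0}$. For every $n$, the element $c_{n+1}$ then realizes $p_{0}$, and it is independent from $C$ by Fact \ref{generic}(ii).
\end{proof}

\section{Main results}
We begin with the criterion for forking.

\begin{Lemma}\label{fork}
Let $b,g\in F$ with $b$ primitive. If $\bar g-\bar b\in dF^{\ab}$ for some integer $d\geq 2$, then $g$ forks with $b$.
\end{Lemma}
\begin{proof}
The hypothesis says that $b^{-1}g$ is a $d$th power times a product of commutators. So for some $r$ we have $g\in bX$, where $X$ is the $\emptyset$-definable set
\[
X=\{x^{d}[y_{1},z_{1}]\cdots[y_{r},z_{r}] : x,y_{1},z_{1},\ldots,y_{r},z_{r}\in F\}.
\]
Take a basis $b=c_{1},c_{2},\ldots$ of $F$. It is indiscernible, because its permutations extend to automorphisms. The $\bar c_{j}$ are distinct modulo $dF^{\ab}$, and $X$ maps into $dF^{\ab}$, so the sets $c_{j}X$ are pairwise disjoint. Hence the formula ``$x\in bX$'' divides.
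\end{proof}

Now define integers
\[
k_{1}=1,\qquad k_{i+1}=k_{i}(k_{i}+1),
\]
so that $k_{i}+1$ divides $k_{j}$ whenever $j>i$.

\begin{Theorem}[Pillay]\label{main}
For every $n\geq 2$ there are realizations $g,b_{1},\ldots,b_{n}$ of $p_{0}$ in $F_{n}$ such that $b_{1},\ldots,b_{n}$ are independent and $g$ forks with each $b_{i}$. Thus $p_{0}$ has infinite weight, and $T_{fg}$ is not strongly stable.
\end{Theorem}
\begin{proof}
As $F_{n}\prec F$, we may work in $F$. Put
\[
g=a_{1}^{k_{1}}a_{2}^{k_{2}}\cdots a_{n}^{k_{n}},\qquad
b_{i}=a_{1}^{k_{1}}\cdots a_{i-1}^{k_{i-1}}a_{i}^{-1}\quad(1\leq i\leq n).
\]
Since $k_{1}=1$, replacing $a_{1}$ by $g$ is a move. Replacing $a_{n},\ldots,a_{1}$, in this order, by $b_{n},\ldots,b_{1}$ is a sequence of moves. So the $b_{i}$ belong to a common basis and $g$ is primitive. By Lemma \ref{basis}, all these elements realize $p_{0}$ and the $b_{i}$ are independent. Finally, every exponent in
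\[
b_{i}^{-1}g=a_{i}^{k_{i}+1}a_{i+1}^{k_{i+1}}\cdots a_{n}^{k_{n}}
\]
is divisible by $k_{i}+1\geq 2$. By Lemma \ref{fork}, $g$ forks with $b_{i}$.
\end{proof}

\begin{Remark}
For $n=3$ we have $g=a_{1}a_{2}^{2}a_{3}^{6}$. The elements $b_{i}^{-1}g$ are $a_{1}^{2}a_{2}^{2}a_{3}^{6}$, $a_{2}^{3}a_{3}^{6}$ and $a_{3}^{7}$, and the moduli are $2$, $3$ and $7$.
\end{Remark}

Pillay \cite[Remark 2.4]{Pillay-weight} asked whether $F_{\omega}$ contains a generic element which forks with each of infinitely many independent generics. Sklinos \cite{Sklinos} showed that it does, using products of the elements $a_{i}a_{i+1}^{2}$. A similar substitution lets us deduce his result from Lemma \ref{fork} too.

\begin{Theorem}[Sklinos]
There is an independent sequence $b_{1},b_{2},\ldots$ of realizations of $p_{0}$ in $F$ such that $a_{1}$ forks with every $b_{i}$.
\end{Theorem}
\begin{proof}
For $i\geq 1$ put
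\[
u_{i}=a_{i}a_{i+1}^{-(k_{i}+1)},\qquad
b_{i}=u_{1}^{k_{1}}\cdots u_{i-1}^{k_{i-1}}u_{i}^{-1}.
\]
Given $n$, replace $a_{1},\ldots,a_{n}$ in turn by $u_{1},\ldots,u_{n}$, and then $u_{n},\ldots,u_{1}$ in turn by $b_{n},\ldots,b_{1}$. These are moves, so $b_{1},\ldots,b_{n}$ belong to a common basis. As $n$ is arbitrary, Lemma \ref{basis} shows that the $b_{i}$ are independent realizations of $p_{0}$.

In $F^{\ab}$ we have $k_{j}\bar u_{j}=k_{j}\bar a_{j}-k_{j+1}\bar a_{j+1}$. The sum over $j<i$ telescopes, giving
\[
\bar b_{i}=\bar a_{1}-k_{i}\bar a_{i}-\bar u_{i}
=\bar a_{1}+(k_{i}+1)(\bar a_{i+1}-\bar a_{i}).
\]
By Lemma \ref{fork}, $a_{1}$ forks with $b_{i}$.
\end{proof}

\end{document}
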